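\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\TeV}{\,\text{TeV}}
\newcommand{\MPl}{M_{\text{Pl}}}
\newcommand{\MG}{M_{\text{GUT}}}
\newcommand{\MS}{M_{\text{SUSY}}}
\newcommand{\Mf}{M_T^{\text{dim=5}}}
\newcommand{\ok}[1]{\mathbf{(#1)}}

\title{\bf A viable Yukawa double ratio in SUSY SU(5)\\ with doublet-triplet splitting to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The double ratio $R=y_\mu y_d/(y_s y_e)$ is now known to be $10.58\pm0.11$. The existing supersymmetric SU(5) models that combine the double missing partner mechanism with predicted Yukawa ratios give $12$ and $11.4$ at leading order. We construct a four-dimensional model with $y_e/y_d=-9/16$, $y_\mu/y_s=6$ and $y_\tau/y_b=-3/2$, and hence $|R|=32/3$. Two U(1) symmetries make these superpotential relations and the doublet-triplet splitting exact to all orders in $1/\MPl$. They also eliminate the Planck-scale suppressed dimension five contact operators for proton decay. We calculate the leading K\"ahler corrections to $R$, which are about one per cent or less for small messenger mixing. The supersymmetric vacuum is derived, and anomaly coefficients fix the ratio of its two large scales. No 45- or 75-dimensional representation is needed. One-loop unification gives an effective triplet mass of $1.3\cdot10^{19}\GeV\,(\MS/\text{TeV})^{5/6}$, independently of the superpotential couplings.
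\end{abstract}

\section{Introduction}

A supersymmetric (SUSY) SU(5) Grand Unified Theory (GUT) of flavour has to keep two Higgs doublets light while their colour triplet partners are heavy. It also has to replace the wrong relation $Y_e=Y_d^T$ by a correct one. Both properties should survive when every Planck-scale suppressed operator allowed by the symmetries is included.

The first task, doublet-triplet splitting (DTS), is accomplished by the missing partner mechanism \cite{MPM} and by the double missing partner mechanism (DMPM) \cite{HMTY}. Berezhiani and Tavartkiladze showed that an anomalous U(1) protects the DMPM to all orders, and that the $\mathbf{75}$ can be replaced by the square of an adjoint \cite{BT}. In their model and in later ones, e.g.\ \cite{AFM,AHSS}, the quark-lepton mass ratios depend on free parameters. For the second task, fixed ratios arise as Clebsch-Gordan (CG) factors when each Yukawa entry comes from a single messenger diagram \cite{AS,AKS}.

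The two were combined by Antusch, de Medeiros Varzielas, Maurer, Sluka and Spinrath \cite{ADMSS}, whose paper is our starting point. Their two models use the CG factors $-\frac12$, $6$ and $-\frac32$. Each has eight cyclic symmetries, five or six pairs of 45-plets, and six or seven singlets whose vacuum expectation values (VEVs) are assumed.

The data have since become much more precise. The double ratio
\begin{equation}\label{eq:Rexp}
R\equiv\left|\frac{y_\mu}{y_s}\frac{y_d}{y_e}\right|=10.58\pm0.11
\end{equation}
was recently determined in \cite{AHS}. It can be applied directly at the GUT scale, since it is stable under running and, for nearly degenerate first and second family sfermions, under SUSY threshold corrections \cite{AM}. The first model of \cite{ADMSS} has $R=12$. In the second, $|y_ey_\mu|=3y_dy_s$ and $y_\mu\approx6y_s\cos\theta_C$, so that $R\approx11.4$. These leading order values are $13\sigma$ and $7\sigma$ too high. The best diagonal texture identified in \cite{AHS} has $R=10.125$, which is $4\sigma$ too low. (In non-diagonal textures, see e.g.\ \cite{AHKS}, $R$ also depends on mixing angles.) As stressed in \cite{AHS}, higher order corrections now have to be controlled at the per cent level as well. Whether natural DTS can coexist with viable predicted ratios is therefore an open question again.

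We answer it with an explicit model, which has the following properties.
\begin{enumerate}
\item The light doublets are massless in the SUSY limit, and the superpotential of the light fields obeys
\begin{equation}\label{eq:main}
\frac{y_e}{y_d}=-\frac{9}{16}\;,\qquad \frac{y_\mu}{y_s}=6\;,\qquad \frac{y_\tau}{y_b}=-\frac32\;,
\end{equation}
for generic couplings and to all orders in $1/\MPl$. The value $R=32/3$ lies $0.8\sigma$ from eq.~\eqref{eq:Rexp}. K\"ahler corrections to it start at second order in the SU(5) breaking VEV and in the messenger mixings.
\item The shaping symmetry is $\text{U}(1)^2$ times matter parity. There are two singlets and no 45-plets. All VEVs follow from the F- and D-terms.
\item Planck-scale suppressed contact operators $QQQL$ and $\bar U\bar U\bar D\bar E$ vanish to all orders.
\item Unification fixes the effective triplet mass at $6.3$ times the largest coupling-independent one-loop value in \cite{ADMSS}.
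\end{enumerate}
To our knowledge this is the first model with natural DTS in which group theory fixes $R$ at a value compatible with eq.~\eqref{eq:Rexp}.

Section~\ref{sec:strategy} selects the CG factors and introduces the symmetries and the DMPM sector. Section~\ref{sec:GUT} treats the vacuum and gauge coupling unification. The Yukawa matrices and their corrections are derived in section~\ref{sec:flavour}, and proton decay is the subject of section~\ref{sec:proton}. Section~\ref{sec:conc} summarises the results and their limitations. The appendices list the operator charges and describe a source for the $\mu$-term.

\section{Strategy}\label{sec:strategy}

We set the reduced Planck mass $\MPl=2.4\cdot10^{18}\GeV$ to one wherever no unit is shown. The matter fields are $\T_i\sim\mathbf{10}$ and $\F_i\sim\bar{\mathbf5}$.

\subsection{Yukawa coupling ratios from small messengers}

The products $\bar{\mathbf5}\otimes\mathbf5$ and $\overline{\mathbf{10}}\otimes\mathbf{10}$ each contain the adjoint once. A vertex with one adjoint VEV is therefore proportional to the hypercharge $Y$ of the component passing through it. With $h=6Y$,
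\begin{equation}\label{eq:h}
h_Q=1\;,\quad h_{\bar U}=-4\;,\quad h_{\bar E}=6\;,\qquad h_{\bar D}=2\;,\quad h_L=-3\;.
\end{equation}
If the adjoint mixes a matter field with a messenger, the ratio of lepton to quark Yukawa couplings is multiplied by $6$ for a ten-plet and by $-\frac32$ for a five-plet \cite{AS}. If it gives the messenger its mass, the inverse factor appears. Along a chain of messengers the factors multiply \cite{AKS}.

A diagonal texture built from such chains thus has $R=6^m(3/2)^p$ with integers $m,p$, and needs at least $|m|+|p|$ messenger pairs. The $3\sigma$ range $10.25\le R\le10.91$ implies
\begin{equation}
5.739\le p+r\,m\le5.894\;,\qquad r=\frac{\ln 6}{\ln(3/2)}=4.4190\ldots
\end{equation}
For $m=-2,\dots,4$ the fractional part of $rm$ is $0.162$, $0.581$, $0$, $0.419$, $0.838$, $0.257$, $0.676$. Only $m=2$ gives a solution, with $p=-3$. For $m\ge5$ one needs $p\le-17$, and for $m\le-3$ one needs $p\ge19$. So with up to 21 messenger pairs the only viable value in this class is
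\begin{equation}
R=6^2\left(\tfrac23\right)^3=\tfrac{32}{3}\;.
\end{equation}
We keep the second and third family factors of \cite{ADMSS}, for which suitable SUSY spectra are known \cite{ASl}. The first family then requires $\frac16\left(-\frac32\right)^3=-\frac9{16}$.

The difficulty lies in protecting this number. It comes from a diagram with four messengers. Any shortcut through the diagram, or any contact operator with the same charges, would contribute a different CG factor.

\subsection{Planck-scale suppressed operators}\label{sec:rule}

We impose matter parity and a gauged $\text{U}(1)_S\times\text{U}(1)_\Sigma$ with the charges of Table~\ref{tab:fields}. Section~\ref{sec:GUT} shows that there is a SUSY vacuum in which only the singlets $S$, $X$ and the adjoint $\Sigma$ have VEVs. We write
\begin{equation}\label{eq:vev}
\langle S\rangle=\epsilon\;,\qquad \langle\Sigma\rangle=v\,\text{diag}(2,2,2,-3,-3)\;,\qquad z\equiv\tr\langle\Sigma\rangle^2=30v^2\;.
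\end{equation}

\begin{table}
\centering\small
\begin{tabular}{ccc@{\qquad}ccc@{\qquad}ccc}
\toprule
\multicolumn{3}{c}{even matter parity}&\multicolumn{6}{c}{odd matter parity}\\
\midrule
$S$&$\mathbf1$&$(-1,0)$ & $\T_1$&$\mathbf{10}$&$(0,2)$ & $\F_1$&$\bar{\mathbf5}$&$(20,-9)$\\
$\Sigma$&$\mathbf{24}$&$(0,-1)$ & $\T_2$&$\mathbf{10}$&$(3,0)$ & $\F_2$&$\bar{\mathbf5}$&$(19,-8)$\\
$X$&$\mathbf1$&$(0,-2)$ & $\T_3$&$\mathbf{10}$&$(0,0)$ & $\F_3$&$\bar{\mathbf5}$&$(22,-8)$\\
$\Sigma'$&$\mathbf{24}$&$(0,3)$ & $A_1$&$\mathbf{10}$&$(-6,3)$ & $B$&$\bar{\mathbf5}$&$(24,-9)$\\
$H$&$\mathbf5$&$(0,0)$ & $\bar A_1$&$\overline{\mathbf{10}}$&$(6,-2)$ & $\bar B$&$\mathbf5$&$(-22,9)$\\
$\bar H$&$\bar{\mathbf5}$&$(-24,9)$ & $A_2$&$\mathbf{10}$&$(5,-1)$ & $C_1$&$\bar{\mathbf5}$&$(21,-10)$\\
$H'$&$\mathbf5$&$(23,-4)$ & $\bar A_2$&$\overline{\mathbf{10}}$&$(-3,1)$ & $\bar C_1$&$\mathbf5$&$(-20,10)$\\
$\bar H'$&$\bar{\mathbf5}$&$(-1,4)$ & && & $C_2$&$\bar{\mathbf5}$&$(23,-11)$\\
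$Z$&$\mathbf{50}$&$(24,-7)$ & && & $\bar C_2$&$\mathbf5$&$(-21,11)$\\
$\bar Z$&$\overline{\mathbf{50}}$&$(-23,7)$ & && & $C_3$&$\bar{\mathbf5}$&$(30,-12)$\\
$Z'$&$\mathbf{50}$&$(1,-2)$ & && & $\bar C_3$&$\mathbf5$&$(-23,12)$\\
$\bar Z'$&$\overline{\mathbf{50}}$&$(0,2)$ & && & &&\\
\bottomrule
\end{tabular}
\caption{The superfields of the model with their SU(5) representations and charges $(Q_S,Q_\Sigma)$.}
\label{tab:fields}
\end{table}

Let $\mathcal O$ be a product of fields other than $S,\Sigma,X$, with total charge $(n,d)$. Since the superpotential is holomorphic, $\mathcal O$ can appear in it only as
\begin{equation}\label{eq:rule}
\mathcal O\,S^n\,\Sigma^{d-2k}X^k\;,\qquad n\ge0\;,\quad 0\le2k\le d\;.
\end{equation}
This has two consequences.
\begin{itemize}
\item If $n<0$ or $d<0$, the operator is absent to all orders. These are the holomorphic zeros of \cite{LNS}.
\item If $d=0$ or $d=1$, the operator comes with exactly $d$ adjoints. A vertex with a unique index contraction then has a CG factor that no higher-dimensional operator can correct.
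\end{itemize}
The second property is the reason for charging the adjoint under a continuous symmetry. As in \cite{BT,ADMSS}, heavy fields get their masses from charged VEVs. Integrating them out yields negative powers of these VEVs, and so generates couplings that are forbidden as contact operators.

We include every term of the form \eqref{eq:rule}, with every SU(5) contraction. ``To all orders'' refers to this expansion. Non-perturbative effects involving the Green-Schwarz axion are not considered.

\subsection{The double missing partner mechanism with a charged adjoint}\label{sec:DMPM}

By Table~\ref{tab:higgs} in appendix~\ref{app:charges}, the complete set of mass terms for the 5- and 50-dimensional Higgs fields is
\begin{equation}\label{eq:WDMPM}
W_{\text{DMPM}}=\bar H\Sigma^2Z+\bar Z\Sigma^3H'+\bar H'\Sigma^2Z'+\bar Z'\Sigma^2H+S\bar ZZ+S\bar Z'Z'+S^{22}\bar H'H'\;,
\end{equation}
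with coefficients omitted. The singlet $X$ does not occur, because at least two adjoints are needed to connect a $\mathbf5$ to a $\overline{\mathbf{50}}$.

The $\mathbf{50}$ contains a colour triplet but no Higgs doublet, and the operators with $\Sigma^2$ give non-zero triplet mixings \cite{BT}. The same holds for the operator with $\Sigma^3$. Indeed $\langle\Sigma\rangle^2=6v^2-v\langle\Sigma\rangle$, so replacing one $\Sigma$ in the quadratic operator by the matrix $\Sigma^2$ multiplies it by $-v$.

Call the four mixings in eq.~\eqref{eq:WDMPM} $V_1,\dots,V_4$. With rows $(\bar H,\bar H',\bar Z,\bar Z')$ and columns $(H,H',Z,Z')$, the doublet and triplet mass matrices are
\begin{equation}\label{eq:mT}
m_D=\begin{pmatrix}0&0\\0&\mu'\end{pmatrix},\qquad
m_T=\begin{pmatrix}0&0&V_1&0\\0&\mu'&0&V_3\\0&V_2&M_{50}&0\\V_4&0&0&M_{50}'\end{pmatrix}.
\end{equation}
Here $V_{1,3,4}\sim z$, $V_2\sim z^{3/2}$, $M_{50}^{(\prime)}\sim\epsilon$ and $\mu'\sim\epsilon^{22}$, and all zeros are exact. One doublet pair is massless. All triplets are massive, since $|\det m_T|=|V_1V_2V_3V_4|$. The K\"ahler potential cannot change these ranks.

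The two lighter triplets have masses $m_1\approx|V_1V_2/M_{50}|$ and $m_2\approx|V_3V_4/M'_{50}|$. The effective mass for dimension five proton decay is
\begin{equation}\label{eq:Meff}
\Mf=\left|(m_T^{-1})_{11}\right|^{-1}=\left|\frac{V_1V_2V_3V_4}{\mu'M_{50}M_{50}'}\right|\approx\frac{m_1m_2}{|\mu'|}\;.
\end{equation}

\section{The vacuum, unification and the effective triplet mass}\label{sec:GUT}

\subsection{Superpotential for the two adjoints}

No superpotential term consists of $S$, $\Sigma$ and $X$ alone. If all other fields vanish, only terms linear in one of those other fields can contribute to the F-terms. This field must be neutral under the centre of SU(5), which leaves $\Sigma'$. It acts as a positively charged driving field in the manner of \cite{Maekawa}. The terms linear in $\Sigma'$ are exactly
\begin{equation}\label{eq:W24}
W_{24}=\kappa\tr\Sigma'\Sigma^3+\left(\kappa'\tr\Sigma^2+\lambda X\right)\tr\Sigma'\Sigma\;.
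\end{equation}
For the VEV \eqref{eq:vev} the traceless part of $\Sigma^3$ is $7v^2\Sigma$. All F-terms therefore vanish for
\begin{equation}\label{eq:X}
30\kappa'v^2+\lambda\langle X\rangle=-7\kappa v^2\;.
\end{equation}
The SU(5) D-terms vanish for diagonal $\Sigma$. At leading order in the K\"ahler potential the Abelian D-terms require
\begin{equation}\label{eq:D}
|\epsilon|^2=\xi_S\;,\qquad 30|v|^2+2|\langle X\rangle|^2=\xi_\Sigma\;,
\end{equation}
where $\xi_{S,\Sigma}$ are the Fayet-Iliopoulos terms. For $\xi_{S,\Sigma}>0$, eqs.~\eqref{eq:X} and \eqref{eq:D} determine $|\epsilon|$ and $|v|$. The phases can be gauged away. As usual in SUSY SU(5), vacua with other unbroken groups exist too.

Let $\sigma_a$ be the eigenvalues of $\langle\Sigma\rangle$. Expanding eq.~\eqref{eq:W24} and using eq.~\eqref{eq:X}, the mass term joining the non-singlet $(a,b)$ components of $\Sigma$ and $\Sigma'$ is
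\begin{equation}
\kappa\left(\sigma_a^2+\sigma_a\sigma_b+\sigma_b^2-7v^2\right)=
\begin{cases}5\kappa v^2&\text{colour octets},\\20\kappa v^2&\text{weak triplets},\\0&\text{leptoquarks}.\end{cases}
\end{equation}
There is no $\Sigma\Sigma$ mass term, because $\langle\Sigma'\rangle=0$. Operators such as $(\tr\Sigma^2)^3\tr\Sigma'^2$ give $\Sigma'\Sigma'$ mass terms, but these drop out of the $2\times2$ determinants. The geometric means of the two octet masses and of the two weak triplet masses are thus
\begin{equation}\label{eq:M38}
M_8=5|\kappa|v^2\;,\qquad M_3=4M_8\;.
\end{equation}
The ratio 4 is known from a single adjoint with a quartic and no cubic term \cite{CG,BFS}. Here it is enforced by the symmetry and applies to two adjoints.

The leptoquarks of $\Sigma$ are eaten, and those of $\Sigma'$ get a mass $M_L\sim z^3$. Of the four Standard Model singlets in $S,X,\Sigma,\Sigma'$, two are eaten by the U(1) gauge multiplets. The other two pair up through $\lambda X\tr\Sigma'\Sigma$. No flat direction remains in this sector.

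\subsection{The ratio of scales from the anomalies}

We assume the usual Green-Schwarz cancellation with a single axion \cite{GS}. As in \cite{BT}, hidden SU(5) singlets without VEVs are taken to adjust the cubic and gravitational anomalies, and $\xi_{S,\Sigma}$ are treated as constants. The Fayet-Iliopoulos terms are then a common positive multiple of the mixed $\text{SU}(5)^2\,\text{U}(1)$ anomalies \cite{DSW}. With several U(1) factors this fixes ratios of VEVs, cf.\ \cite{ILR}.

The indices of $\mathbf5,\mathbf{10},\mathbf{24},\mathbf{50}$ are $1,3,10,35$. Summing over Table~\ref{tab:fields} gives
\begin{align}
(\mathcal A_S,\mathcal A_\Sigma)&=\underbrace{(0,20)}_{\mathbf{24}}+\underbrace{(70,0)}_{\mathbf{50}}+\underbrace{(-2,9)}_{\text{Higgs }\mathbf5}+\underbrace{(15,9)}_{\mathbf{10}}+\underbrace{(61,-25)}_{\F_i}+\underbrace{(12,0)}_{B,\,C_j\text{ pairs}}\nonumber\\
&=(156,13)\;.
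\end{align}
Both are positive, as eq.~\eqref{eq:D} requires, and $\xi_S=12\,\xi_\Sigma$. For $\langle X\rangle\sim z\ll1$ we obtain
\begin{equation}\label{eq:ratio}
v=\frac{\epsilon}{\sqrt{360}}\;,
\end{equation}
up to relative corrections of order $\epsilon^2$. The 50-plets must lie well above the GUT scale to preserve perturbativity. This hierarchy is an input in \cite{BT,ADMSS}, whereas here it follows from the charges.

\subsection{Gauge coupling unification}

There is no neutral holomorphic combination of $S,\Sigma,X$ other than a constant. The gauge kinetic function therefore cannot depend on $\langle\Sigma\rangle$, and no operator of this kind shifts the unification condition.

For the DMPM with two adjoints, and with $\MG$ the mass of the leptoquark vector bosons, one-loop unification gives \cite{ADMSS}
\begin{align}
\Mf&=2.5\cdot10^{17}\GeV\left(\frac{\MS}{\text{TeV}}\right)^{5/6}\left(\frac{M_3}{M_8}\right)^5\Delta_T\;,\label{eq:uni1}\\
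\MG&=1.37\cdot10^{16}\GeV\left(\frac{\MS}{\text{TeV}}\right)^{-1/3}\left(\frac{M_L\cdot10^{16}\GeV}{M_3M_8}\right)^{1/2}\Delta_G\;,\label{eq:uni2}
\end{align}
where $\Delta_T=\Delta_G=1$ if there are no further split multiplets.

Our model has one more split multiplet. The pair $A_1\bar A_1$ gets its mass from $\Sigma$, so $M_Q:M_U:M_E=1:4:6$. The other messengers are degenerate up to small mixing effects. The $Q$, $U$ and $E$ pairs contribute $b_i=(\frac15,3,2)$, $(\frac85,0,1)$ and $(\frac65,0,0)$ to the one-loop coefficients.

Eq.~\eqref{eq:uni1} arises from the combination $-b_1+3b_2-2b_3$. It equals $\frac{24}5,-\frac{18}5,-\frac65$ for these pairs and $-\frac{12}5$ for a Higgs triplet pair. Eq.~\eqref{eq:uni2} arises from $5b_1-3b_2-2b_3$. It equals $-12,6,6$ for these pairs and $12$ for the leptoquark pair. Comparing exponents,
\begin{equation}
\Delta_T=\frac{M_Q^2}{M_U^{3/2}M_E^{1/2}}=\frac1{8\sqrt6}\;,\qquad
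\Delta_G=\left(\frac{M_UM_E}{M_Q^2}\right)^{1/4}=24^{1/4}\;.
\end{equation}
With eq.~\eqref{eq:M38} the total factor in eq.~\eqref{eq:uni1} is $4^5/(8\sqrt6)\approx52$, so that
\begin{equation}\label{eq:Mresult}
\Mf=1.3\cdot10^{19}\GeV\left(\frac{\MS}{\text{TeV}}\right)^{5/6}.
\end{equation}
The coupling-independent superpotentials (b) and (c) of \cite{ADMSS} give factors $8.3$ and $1$ in place of $52$. Their superpotential (a) can give large values too, but only for suitably chosen parameters.

\section{The flavour model}\label{sec:flavour}

\subsection{The Yukawa matrices to all orders}

Tables~\ref{tab:mass} and \ref{tab:yuk} list the charges of all matter bilinears and of all down-type Yukawa vertices. Applying eq.~\eqref{eq:rule} to them, the complete mass and down-type Yukawa terms are
\begin{align}
W_{10}&=\bar A_1\left(a_1S^6\T_1-a_1'\Sigma A_1\right)+\bar A_2\left(a_2\Sigma\T_2-a_2'S^2A_2\right),\\
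W_5&=\bar B\left(b\,\Sigma\F_3-b'S^2B\right)+\bar C_1\left(c_1\Sigma\F_1-c_1'SC_1\right)+\bar C_2\left(c_2\Sigma C_1-c_2'S^2C_2\right)\nonumber\\
&\quad+\bar C_3\left(c_3\Sigma C_2-c_3'S^7C_3\right)+\left[\bar C_{1,2}\F_3+\bar C_{1,2,3}B\right],\\
W_d&=\bar H\left(\lambda_1A_1C_3+\lambda_2A_2\F_2+\lambda_3\T_3B\right)+\bar H\left[\T_1B+\T_2B+\T_2\F_3+A_2\F_3\right].
\end{align}
Every term outside square brackets has a unique contraction. The terms in square brackets come with the powers of $S,\Sigma,X$ given in the tables, and with arbitrary coefficients and contractions. We only need the fact that each of them contains $\F_3$ or $B$.

The light fields span the kernel of the mass matrix, which is defined by the F-terms of the barred messengers. On each Standard Model component $\Sigma$ acts as $vh$, after a sign is absorbed in the couplings. Solving these triangular linear equations gives, without approximation,
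\begin{equation}\label{eq:kernel}
A_1=\frac{\alpha_1}{h}\,\T_1\;,\quad A_2=\alpha_2h\,\T_2\;,\quad B=\beta h\,\F_3\;,\quad C_j=\gamma_jh^j\F_1+\zeta_j(h)\,\F_3\;.
\end{equation}
The $\zeta_j$ stem from the bracketed terms. The other mixing amplitudes are the same for all components of a multiplet:
\begin{gather}
\alpha_1=\frac{a_1\epsilon^6}{a_1'v}\;,\qquad\alpha_2=\frac{a_2v}{a_2'\epsilon^2}\;,\qquad\beta=\frac{bv}{b'\epsilon^2}\;,\nonumber\\
\gamma_1=\frac{c_1v}{c_1'\epsilon}\;,\qquad\gamma_2=\gamma_1\frac{c_2v}{c_2'\epsilon^2}\;,\qquad\gamma_3=\gamma_2\frac{c_3v}{c_3'\epsilon^7}\;.\label{eq:amplitudes}
\end{gather}

Now insert eq.~\eqref{eq:kernel} into $W_d$. The bracketed terms and the $\zeta_j$ contribute only to the $(1,3)$ and $(2,3)$ entries. The coupling of $\bar H$ to a component $\phi$ of $\T_i$ and a component $\psi$ of $\F_j$ is therefore
\begin{equation}\label{eq:Y}
Y(\phi,\psi)=\begin{pmatrix}\lambda_1\alpha_1\gamma_3\,h_\psi^3/h_\phi&0&*\\0&\lambda_2\alpha_2\,h_\phi&*\\0&0&\lambda_3\beta\,h_\psi\end{pmatrix}.
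\end{equation}
The light doublet $H_d$ lies in $\bar H$ by eq.~\eqref{eq:mT}. Taking $(\phi,\psi)=(Q,\bar D)$ and $(\bar E,L)$ and using eq.~\eqref{eq:h}, we find
\begin{equation}\label{eq:YdYe}
Y_d=\begin{pmatrix}y_d&0&*\\0&y_s&*\\0&0&y_b\end{pmatrix},\qquad
Y_e^T=\begin{pmatrix}-\frac9{16}y_d&0&*\\0&6y_s&*\\0&0&-\frac32y_b\end{pmatrix},
\end{equation}
with $y_d=8\lambda_1\alpha_1\gamma_3$, $y_s=\lambda_2\alpha_2$ and $y_b=2\lambda_3\beta$.

The starred entries are removed by the redefinition $\phi_3\to\phi_3-\rho_1^\phi\phi_1-\rho_2^\phi\phi_2$, where $\rho_i^\phi=Y_{i3}/Y_{33}$ and $\phi=Q,\bar E$. This leaves the diagonal unchanged and establishes eq.~\eqref{eq:main}.

In the up sector all products $\T_i\T_jH$ have non-negative charges, and
\begin{equation}\label{eq:Yu}
Y_u\sim\begin{pmatrix}z^2&\epsilon^3z&z\\\epsilon^3z&\epsilon^6&\epsilon^3\\z&\epsilon^3&1\end{pmatrix}.
\end{equation}
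Each entry includes an operator built from $S$ and $X$ alone, with its own coefficient. Any complex symmetric $Y_u$ can thus be obtained, so the up-type masses and the CKM matrix can be fitted.

For $\epsilon=\frac13$ we have $\epsilon^3=0.037$ and $z=0.009$. Order one coefficients then give $|V_{cb}|\sim0.04$, $|V_{td}|\sim0.009$, $\theta_C\sim z/\epsilon^3=0.25$ and $y_c/y_t\sim10^{-3}$. As in any model with a hierarchical symmetric $Y_u$ that supplies all of $\theta_C$, the small $y_u$ needs a cancellation at the level of a few per cent.

\subsection{Corrections to the double ratio}\label{sec:corr}

The physical Yukawa couplings also depend on the K\"ahler metrics $G^\phi$ and $G^\psi$ of the light fields. Holomorphy does not constrain these. We expand them in the mixing amplitudes and in the VEVs, assuming coefficients of at most order one.

We work in the basis where eq.~\eqref{eq:YdYe} is diagonal. The diagonal entries of the metrics rescale the couplings to $\hat y_i=|Y_{ii}|/(G^\phi_{ii}G^\psi_{ii})^{1/2}$, so that
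\begin{equation}\label{eq:RG}
R=\frac{32}3\left(\frac{G^Q_{22}\,G^{\bar D}_{22}\,G^{\bar E}_{11}\,G^L_{11}}{G^{\bar E}_{22}\,G^L_{22}\,G^Q_{11}\,G^{\bar D}_{11}}\right)^{1/2}
\equiv\frac{32}3\left(1+\delta_{\text{mix}}+\delta_{\text{Pl}}+\dots\right).
\end{equation}
Off-diagonal entries are treated below. SU(5) symmetric factors, such as functions of $|S|^2$, cancel in eq.~\eqref{eq:RG}. So do family universal factors, such as those from gauge loops.

\paragraph{Messenger mixing.}
Restricting the canonical K\"ahler potential to the kernel \eqref{eq:kernel} gives
\begin{gather}
G^\phi_{11}=1+|\alpha_1|^2h_\phi^{-2}+|\rho_1^\phi|^2\;,\qquad G^\phi_{22}=1+|\alpha_2|^2h_\phi^2+|\rho_2^\phi|^2\;,\nonumber\\
G^\psi_{11}=1+\sum_j|\gamma_j|^2h_\psi^{2j}\;,\qquad G^\psi_{22}=1\;.
\end{gather}
Hence
\begin{align}\label{eq:dmix}
\delta_{\text{mix}}=&-\tfrac{35}{72}|\alpha_1|^2-\tfrac{35}2|\alpha_2|^2+\tfrac52|\gamma_1|^2+\tfrac{65}2|\gamma_2|^2+\tfrac{665}2|\gamma_3|^2\nonumber\\
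&+\tfrac12\left(|\rho_2^Q|^2-|\rho_2^{\bar E}|^2-|\rho_1^Q|^2+|\rho_1^{\bar E}|^2\right).
\end{align}
The $\rho_i^Q$ contribute to the CKM mixing of the third family. We take all $\rho_i$ to be of that size, $|\rho_2|\lesssim0.05$ and $|\rho_1|\lesssim0.01$. The second line is then at most $1.3\cdot10^{-3}$.

\paragraph{Planck-scale suppressed terms.}
A diagonal entry of a metric is neutral, so it has no term linear in $\Sigma$. The leading SU(5) breaking terms contain $\Sigma^\dagger$ and $\Sigma$. In the vacuum they reduce to one structure for $\F_i$ and two for $\T_i$:
\begin{equation}
\delta K=k_i\sum_a\sigma_a^2|\F_{i,a}|^2+\sum_{a,b}\left(k_i'\,\frac{\sigma_a^2+\sigma_b^2}2+k_i''\,\sigma_a\sigma_b\right)|\T_i^{ab}|^2\;.
\end{equation}
The differences between the lepton and quark eigenvalues are $(9-4)v^2$, $(9-\frac{13}2)v^2$ and $(9+6)v^2$. Writing $\Delta k=k_1-k_2$ and so on,
\begin{equation}\label{eq:dPl}
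\delta_{\text{Pl}}=\tfrac12v^2\left(5\,\Delta k+\tfrac52\,\Delta k'+15\,\Delta k''\right).
\end{equation}
For coefficients of modulus at most one, $|\delta_{\text{Pl}}|\le\frac{45}2v^2=\epsilon^2/16$. This is $0.7\%$ at $\epsilon=\frac13$.

There are also products of a mixing amplitude with a Planck-scale suppressed kinetic mixing. The largest are of order $\epsilon^3\rho_2$ and $35\epsilon^2v\alpha_2$. In the example below they are about $2\cdot10^{-3}$ and $10^{-3}$.

\paragraph{Off-diagonal entries.}
Let $e_{ij}$ and $e'_{ij}$ be $|G_{ij}|/(G_{ii}G_{jj})^{1/2}$ for $\phi$ and $\psi$. They do not shift the singular values at first order. Non-degenerate perturbation theory bounds the second order shift by
\begin{equation}
\left|\frac{\delta y_i}{\hat y_i}\right|\le\sum_{j\ne i}\frac{\hat y_i^2\,(e_{ij}^2+e_{ij}'^2)+2\hat y_i\hat y_j\,e_{ij}e'_{ij}}{2\,|\hat y_i^2-\hat y_j^2|}\;.
\end{equation}
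For $\epsilon=\frac13$ the charges and mixings give $e_{12}\lesssim10^{-3}$ and $e'_{12}\sim3\epsilon v\approx0.02$. The entries involving the third family are at most about $0.05$. The shifts of the first two families are a few times $10^{-4}$ and can be neglected.

\subsection{An example for the scales}\label{sec:example}

Take $\epsilon=\frac13$, so that $v=0.0176$. Set the primed couplings in eq.~\eqref{eq:amplitudes} to one and choose
\begin{equation}
a_1=0.5\;,\quad a_2=0.07\;,\quad b=0.5\;,\quad c_{1,2,3}=0.15\;,\quad\lambda_{1,2,3}=0.4,\ 0.24,\ 1.2\;.
\end{equation}
The amplitudes are $\alpha_1=0.039$, $\alpha_2=0.011$, $\beta=0.079$ and $\gamma_{1,2,3}=(7.9,\,0.19,\,1.08)\cdot10^{-3}$. They give
\begin{equation}
y_d=1.35\cdot10^{-4}\;,\qquad y_s=2.66\cdot10^{-3}\;,\qquad y_b=0.19\;,
\end{equation}
which is the size needed for a Higgs VEV ratio of about 30 to 40. The first line of eq.~\eqref{eq:dmix} equals $-2.3\cdot10^{-3}$. Treating the other terms of section~\ref{sec:corr} as a theoretical uncertainty,
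\begin{equation}
R\approx10.64\pm0.1\;,
\end{equation}
in agreement with eq.~\eqref{eq:Rexp}.

As in \cite{ADMSS}, the individual ratios constrain the SUSY spectrum. With MSSM running and no threshold corrections, the data give $y_\mu/y_s\approx4.3$ and $y_\tau/y_b\approx1.33$ \cite{AHS}. Corrections of roughly $40\%$ and $13\%$ are thus required, and spectra that produce the factors $6$ and $\frac32$ were found in \cite{ASl}. Our intermediate-scale fields change these percentages, but cancel in $R$.

For $\MS=10\TeV$, eq.~\eqref{eq:Mresult} requires $\Mf\approx9\cdot10^{19}\GeV$. This can be compared with the value suggested by the charges. Take $M_{50}=M_{50}'=2\epsilon$, and unit coefficients in the other estimates below eq.~\eqref{eq:mT}. Then
\begin{equation}\label{eq:numbers}
\mu'\approx8\cdot10^7\GeV\;,\qquad m_1\approx3\cdot10^{13}\GeV\;,\qquad m_2\approx3\cdot10^{14}\GeV\;,
\end{equation}
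and eq.~\eqref{eq:Meff} gives $1.2\cdot10^{20}\GeV$. The first unification condition is therefore met with order one couplings.

For a kinetic term $\tr\Sigma^\dagger\Sigma$, the vector boson mass is $\MG=5g_uv$, with $g_u$ the unified coupling. Choosing $M_L=10^{13}\GeV\approx5z^3$, the second condition \eqref{eq:uni2} is solved by
\begin{equation}
\kappa\approx3\cdot10^{-3}\;,\qquad M_8\approx10^{13}\GeV\;,\qquad\MG\approx2.2\cdot10^{17}\GeV\;.
\end{equation}
Here $g_u\approx1.04$ follows self-consistently from running $\alpha_3$ at one loop:
\begin{equation}
\alpha_u^{-1}\approx28.4-9.5-3.2-2.5-0.6-0.9=11.7\;.
\end{equation}
The terms are the MSSM value and the effects of the octets, leptoquarks, Higgs triplets, $A_1$ and $C_3$.

Above all thresholds the one-loop SU(5) coefficient is $83$. The field contents of the two models in \cite{ADMSS} give $230$ and $212$. In our example $\alpha^{-1}\approx8$ at $M_{50}=1.6\cdot10^{18}\GeV$. The one-loop Landau pole lies near $3\cdot10^{18}\GeV$, just above the reduced Planck mass.

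\section{Proton decay}\label{sec:proton}

\subsection{Dimension five operators}

Consider first a contact operator $\mathbf{10}\,\mathbf{10}\,\mathbf{10}\,\bar{\mathbf5}$, in which any of the fields may be a messenger. Every matter $\bar{\mathbf5}$ has $Q_\Sigma\le-8$. Among the ten-plets only $\T_1$ and $A_1$ have positive $Q_\Sigma$, namely 2 and 3. Two of them cannot compensate $-8$, so all three ten-plets must be $\T_1$ or $A_1$.

By eq.~\eqref{eq:kernel} these two fields contain the same light family. The baryon number violating terms would be $Q_1Q_1Q_1L$ and $\bar U_1\bar U_1\bar D\bar E_1$, and both vanish by colour antisymmetry. Contact operators in the superpotential therefore induce no dimension five proton decay at any order.

Triplet exchange needs one vertex with a matter $\mathbf{10}$ and a matter $\bar{\mathbf5}$. Replacing $\bar H$ by $\bar H'$, $\bar Z'$ or $\bar Z$ shifts the charges in Table~\ref{tab:yuk} by $(23,-5)$, $(24,-7)$ or $(1,-2)$. All entries of that table have $d\le4$, so $\bar H'$ and $\bar Z'$ have no such vertex. For $\bar Z$ the only candidate is $S\,\T_1B\bar Z$, which is not an SU(5) invariant because $\mathbf{10}\otimes\bar{\mathbf5}=\mathbf5\oplus\mathbf{45}$.

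Only $\bar H$ remains. Its triplet couplings follow from eq.~\eqref{eq:Y} with $(\phi,\psi)=(Q,L)$ and $(\bar U,\bar D)$:
\begin{equation}
Y_{ql}=\begin{pmatrix}-\frac{27}8y_d&0&*\\0&y_s&*\\0&0&-\frac32y_b\end{pmatrix},\qquad
Y_{ud}=\begin{pmatrix}-\frac14y_d&0&*\\0&-4y_s&*\\0&0&y_b\end{pmatrix}.
\end{equation}
Integrating out the triplets gives
\begin{equation}
W\supset\frac1{\Mf}\left(\tfrac12Y_{qq}^{ij}Y_{ql}^{kl}\,Q_iQ_jQ_kL_l+Y_{ue}^{ij}Y_{ud}^{kl}\,\bar U_i\bar E_j\bar U_k\bar D_l\right).
\end{equation}
The effective couplings $Y_{qq}$ and $Y_{ue}$ include the vertices of two ten-plets with $H$, $H'$ and $Z'$. By charge conservation they have the same powers of $\epsilon$ and $v$ as eq.~\eqref{eq:Yu}. They equal $Y_u$ in the block of the second and third families, while entries involving the first family have independent coefficients.

The reference value used in \cite{ADMSS} is $\Mf\gtrsim10^{17}\GeV$. Eq.~\eqref{eq:Mresult} exceeds it by two to three orders of magnitude for $\MS$ between $1$ and $10\TeV$. Two-loop running lowered $\Mf$ by a factor of about 40 in \cite{ADMSS}. We have not repeated that calculation, but a similar reduction would leave about $2\cdot10^{18}\GeV$ in our example.

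\subsection{Dimension six operators}

The K\"ahler operators from triplet exchange are suppressed at least by the square of the lightest triplet mass. In eq.~\eqref{eq:numbers} this mass is $3\cdot10^{13}\GeV$. The requirement adopted in \cite{ADMSS} is $10^{12}\GeV$, which the examples there nearly saturate.

For gauge boson exchange the relevant scale is $\MG/\sqrt{\alpha_u}\approx7\cdot10^{17}\GeV$. This is far above the experimental limit of a few times $10^{16}\GeV$.

\section{Summary and Conclusions}\label{sec:conc}

Present light quark masses rule out the leading order predictions of the earlier SU(5) models that combined the DMPM with fixed Yukawa ratios. We have constructed a model that agrees with them. Its double ratio $32/3$ is the only viable one that diagonal textures can reach with chains of up to 21 five- and ten-plet messenger pairs.

The construction rests on charging the SU(5) breaking adjoint and a singlet under two separate U(1) factors. Each mass term and Yukawa vertex then has finitely many contributions, which can all be listed. This makes the CG factors and the DTS exact in the superpotential, and it removes the dimension five contact operators for proton decay. The same charges determine the adjoint superpotential and the ratio $v/\epsilon$. They also lead to a large effective triplet mass.

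The model has several limitations.
\begin{itemize}
\item The value $32/3$ was selected from a discrete set with knowledge of the data. It can be tested further by better determinations of $m_s/m_d$, down to the per cent uncertainty of section~\ref{sec:corr}.
\item The size of the Fayet-Iliopoulos term and the small coupling $\kappa$ are inputs. So are the couplings of order $0.1$ that make $y_d$, $y_s$ and the messenger mixings small.
\item As in \cite{ADMSS}, the CKM parameters are fitted and neutrino masses are not included. Unlike there, the first family entries of $Y_{qq}$ and $Y_{ue}$ are not fixed by $Y_u$.
\item The comparison with eq.~\eqref{eq:Rexp} assumes nearly degenerate sfermions in the first two families. The U(1) D-term contributions to their masses must therefore be small.
\end{itemize}
A two-loop analysis with a definite SUSY breaking sector would be needed to obtain the sparticle spectrum and the nucleon lifetimes.

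\appendix

\section{Charges of the mass and Yukawa operators}\label{app:charges}

Each entry of Tables~\ref{tab:higgs}--\ref{tab:yuk} is a sum $(n,d)$ of charges from Table~\ref{tab:fields}. Bold entries are allowed by eq.~\eqref{eq:rule}. All others have a negative component and vanish to all orders.

\begin{table}[ht]
\centering
$\begin{array}{c|cccc}
&H&H'&Z&Z'\\\hline
\bar H&(-24,9)&(-1,5)&\ok{0,2}&(-23,7)\\
\bar H'&(-1,4)&\ok{22,0}&(23,-3)&\ok{0,2}\\
\bar Z&(-23,7)&\ok{0,3}&\ok{1,0}&(-22,5)\\
\bar Z'&\ok{0,2}&(23,-2)&(24,-5)&\ok{1,0}
\end{array}$
\caption{Charges of the Higgs bilinears.}\label{tab:higgs}
\end{table}

\begin{table}[ht]
\centering
$\begin{array}{c|ccccc}
&\T_1&A_1&\T_2&A_2&\T_3\\\hline
\bar A_1&\ok{6,0}&\ok{0,1}&(9,-2)&(11,-3)&(6,-2)\\
\bar A_2&(-3,3)&(-9,4)&\ok{0,1}&\ok{2,0}&(-3,1)
\end{array}$

\bigskip
$\begin{array}{c|ccccccc}
&\F_1&C_1&C_2&C_3&\F_2&\F_3&B\\\hline
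\bar C_1&\ok{0,1}&\ok{1,0}&(3,-1)&(10,-2)&(-1,2)&\ok{2,2}&\ok{4,1}\\
\bar C_2&(-1,2)&\ok{0,1}&\ok{2,0}&(9,-1)&(-2,3)&\ok{1,3}&\ok{3,2}\\
\bar C_3&(-3,3)&(-2,2)&\ok{0,1}&\ok{7,0}&(-4,4)&(-1,4)&\ok{1,3}\\
\bar B&(-2,0)&(-1,-1)&(1,-2)&(8,-3)&(-3,1)&\ok{0,1}&\ok{2,0}
\end{array}$
\caption{Charges of the matter bilinears.}\label{tab:mass}
\end{table}

\begin{table}[ht]
\centering
$\begin{array}{c|ccccccc}
&\F_1&C_1&C_2&C_3&\F_2&\F_3&B\\\hline
\T_1&(-4,2)&(-3,1)&(-1,0)&(6,-1)&(-5,3)&(-2,3)&\ok{0,2}\\
A_1&(-10,3)&(-9,2)&(-7,1)&\ok{0,0}&(-11,4)&(-8,4)&(-6,3)\\
\T_2&(-1,0)&(0,-1)&(2,-2)&(9,-3)&(-2,1)&\ok{1,1}&\ok{3,0}\\
A_2&(1,-1)&(2,-2)&(4,-3)&(11,-4)&\ok{0,0}&\ok{3,0}&(5,-1)\\
\T_3&(-4,0)&(-3,-1)&(-1,-2)&(6,-3)&(-5,1)&(-2,1)&\ok{0,0}
\end{array}$
\caption{Charges of the products of a ten-plet, a matter $\bar{\mathbf5}$ and $\bar H$.}\label{tab:yuk}
\end{table}

\section{A source for the $\mu$-term}

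The $\mu$-term vanishes in the SUSY limit. It can arise when SUSY breaking shifts a positively charged singlet, a mechanism due to Maekawa \cite{Maekawamu}. We give an order of magnitude estimate for our charges.

Add singlets $P$ and $S_2$ with charges $(24,0)$ and $(-2,0)$. Then
\begin{equation}
W\supset P\,f(S,S_2)+P\,\bar H\Sigma^9H\;,\qquad f=S^{24}\,q(S_2/S^2)\;,
\end{equation}
where $q$ is a generic polynomial of degree 12. In the SUSY vacuum $P=0$ and $S_2/S^2$ is a simple root of $q$. The field $S_2$ thus acts like $S^2$. It rescales coefficients by SU(5) singlet factors and leaves all zeros and CG factors intact. In eq.~\eqref{eq:D}, $|\epsilon|^2$ is replaced by $|\epsilon|^2+2|S_2|^2$.

With minimal supergravity soft terms, the potential for $P$ at $f=0$ is
\begin{equation}
V\approx|P|^2\left(|\partial_Sf|^2+|\partial_{S_2}f|^2\right)+m_{3/2}\left[P\left(S\,\partial_Sf+S_2\,\partial_{S_2}f\right)+\text{h.c.}\right].
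\end{equation}
Homogeneity gives $S\,\partial_Sf+2S_2\,\partial_{S_2}f=24f=0$, so the tadpole is $-m_{3/2}PS_2\,\partial_{S_2}f$. Since $\partial_{S_2}f\sim\epsilon^{22}\gg m_{3/2}$, minimising yields $|P|\sim m_{3/2}\,\epsilon^{-20}$. Therefore
\begin{equation}
\mu\sim m_{3/2}\,\frac{z^{9/2}}{\epsilon^{20}}\approx2\,m_{3/2}\qquad\text{for }\epsilon=\tfrac13\;.
\end{equation}
The zeros in Tables~\ref{tab:mass} and \ref{tab:yuk} have $n\ge-11$. They are lifted at most by terms of order $m_{3/2}\,\epsilon^{-7}$, which is about $10^{-11}$ for $m_{3/2}=10\TeV$.

\begin{thebibliography}{99}

\bibitem{MPM} A.~Masiero, D.~V.~Nanopoulos, K.~Tamvakis and T.~Yanagida, Phys.\ Lett.\ B {\bf115} (1982) 380; B.~Grinstein, Nucl.\ Phys.\ B {\bf206} (1982) 387.

\bibitem{HMTY} J.~Hisano, T.~Moroi, K.~Tobe and T.~Yanagida, hep-ph/9406417.

\bibitem{BT} Z.~Berezhiani and Z.~Tavartkiladze, \emph{Anomalous U(1) symmetry and missing doublet SU(5) model}, hep-ph/9611277.

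\bibitem{AFM} G.~Altarelli, F.~Feruglio and I.~Masina, hep-ph/0007254.

\bibitem{AHSS} S.~Antusch, K.~Hinze, S.~Saad and J.~Steiner, arXiv:2308.11705.

\bibitem{AS} S.~Antusch and M.~Spinrath, arXiv:0902.4644.

\bibitem{AKS} S.~Antusch, S.~F.~King and M.~Spinrath, arXiv:1311.0877.

\bibitem{ADMSS} S.~Antusch, I.~de Medeiros Varzielas, V.~Maurer, C.~Sluka and M.~Spinrath, \emph{Towards predictive flavour models in SUSY SU(5) GUTs with doublet-triplet splitting}, arXiv:1405.6962.

\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, \emph{Updated running quark and lepton parameters at various scales}, arXiv:2510.01312.

\bibitem{AM} S.~Antusch and V.~Maurer, arXiv:1306.6879.

\bibitem{AHKS} S.~Antusch, C.~Hohl, C.~K.~Khosa and V.~Susi\v{c}, arXiv:1808.09364.

\bibitem{ASl} S.~Antusch and C.~Sluka, arXiv:1512.06727.

\bibitem{LNS} M.~Leurer, Y.~Nir and N.~Seiberg, hep-ph/9310320.

\bibitem{Maekawa} N.~Maekawa, hep-ph/0104200.

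\bibitem{CG} J.~L.~Chkareuli and I.~G.~Gogoladze, hep-ph/9803335.

\bibitem{BFS} B.~Bajc, P.~Fileviez P\'erez and G.~Senjanovi\'c, hep-ph/0210374.

\bibitem{GS} M.~B.~Green and J.~H.~Schwarz, Phys.\ Lett.\ B {\bf149} (1984) 117.

\bibitem{DSW} M.~Dine, N.~Seiberg and E.~Witten, Nucl.\ Phys.\ B {\bf289} (1987) 589.

\bibitem{ILR} N.~Irges, S.~Lavignac and P.~Ramond, hep-ph/9802334.

\bibitem{Maekawamu} N.~Maekawa, hep-ph/0107313.

\end{thebibliography}

\end{document}
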